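\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{clm}{Claim}
\newtheorem*{main-thm}{Main Theorem}
\newtheorem*{Halving}{Halving Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\vph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_v}
\newcommand{\sqed}{$\hfill\diamond$}

\title{The $(am,bm)$-Conjecture Holds up to a Polynomial in $a/b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s, Rubin, and Taylor asked whether every $(a,b)$-choosable graph is
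$(am,bm)$-choosable. The answer is known to be no. We prove that the proposed
list size is nevertheless correct up to a factor that is polynomial in the
ratio $a/b$. There is an absolute constant $C$ such that every
$(a,b)$-choosable graph is $(a',b')$-choosable whenever $b'\ge b$ and
$a'/b'\ge C(a/b)^8$. So at each fixed ratio their conjecture holds up to a
constant factor.
\end{abstract}

\section{Introduction}

\subsection{History}

Graphs in this paper are finite and simple. An \emph{$a$-assignment} $L$ gives
each vertex $v$ a list $L(v)$ of $a$ colors. A \emph{$b$-fold $L$-coloring}
picks a $b$-element set $\vph(v)\subseteq L(v)$ for each $v$, so that adjacent
vertices get disjoint sets. A graph is \emph{$(a,b)$-choosable} if every
$a$-assignment admits such a coloring.

An ordinary $b$-fold coloring with $a$ colors yields a $bm$-fold coloring with
$am$ colors, by making $m$ copies of each color. Erd\H{o}s, Rubin, and
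Taylor~\cite{ERT} asked whether lists behave in the same way. A positive answer
became known as the $(am,bm)$-conjecture.

\begin{conj}
\label{ERT-conj}
Every $(a,b)$-choosable graph is $(am,bm)$-choosable, for every positive
integer $m$.
\end{conj}

The early evidence came from the ratio $a/b=2$. Tuza and Voigt~\cite{TV} proved
the case $(a,b)=(2,1)$, and this implies the case $a=2b$ with $b$ odd
(see~\cite{GT}). Cranston~\cite{Cranston} determined the $(4,2)$-choosable
graphs, confirming a conjecture of Meng, Puleo, and Zhu~\cite{MPZ}. Alon, Tuza,
and Voigt~\cite{ATV} showed that each $(a,b)$-colorable graph is
$(am,bm)$-choosable for some $m$, but their $m$ depends on the graph.

Dvo\v{r}\'ak, Hu, and Sereni~\cite{DHS} disproved Conjecture~\ref{ERT-conj}.
Recently Gu and Xu~\cite{GX} found $(a,1)$-choosable graphs that are not
$(2a+\Omega(\sqrt a),2)$-choosable. Hu and Li~\cite{HL} showed, for all $b\ge1$
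and $m\ge2$, that the conjecture fails by an arbitrarily large additive term
once $a$ is large. Erd\H{o}s, Rubin, and Taylor also asked whether
$(a,b)$-choosability implies $(a',b')$-choosability whenever $a'/b'>a/b$.
Gutner and Tarsi~\cite{GT} showed that it does not.

So it is natural to ask how much of the conjecture survives. The general upper
bound in the literature comes from degeneracy. An $(a,b)$-choosable graph has
degeneracy at most $2^{(1+o(1))a}$, by work of Alon~\cite{Alon} and of Saxton
and Thomason~\cite{ST}. Hence it is $(2^{(1+o(1))a}b',b')$-choosable for every
$b'$; see~\cite{GX}. This bound is exponential in $a$ even when $a=3b$, and
complete bipartite graphs show that the degeneracy really can be exponential in
that case. We prove a bound that depends only on the ratio, and depends on it
polynomially.

\begin{main-thm}
There is an absolute constant $C$ with the following property. If $G$ is
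$(a,b)$-choosable, then $G$ is $(a',b')$-choosable whenever $b'\ge b$ and
$a'/b'\ge C(a/b)^8$.
\end{main-thm}

Thus Conjecture~\ref{ERT-conj} becomes true if we multiply $am$ by
$O((a/b)^7)$. For example, there is one constant $C'$ such that every
$(3b,b)$-choosable graph is $(C'bm,bm)$-choosable, for all $b$ and $m$. When
$b=1$, the exponential bound above becomes a polynomial. The hypothesis
$b'\ge b$ is needed, up to a constant factor, as we show in
Section~\ref{last-sec}. We have not tried to optimize the exponent 8, and we do
not know whether it can be lowered to 1.

\subsection{Proof Outline}

We start with large lists and repeatedly pass to sublists, until no two
adjacent vertices share a color. A color shared across an edge is a
\emph{conflict}. After deleting a subgraph of small degeneracy, we can assume
that the maximum degree $\Delta$ satisfies $\log\Delta=O(a\log(a/b))$. This step
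extends a lemma of Zhang~\cite{Zhang}.

In Section~\ref{sparse-sec} we make the conflicts sparse. We choose a random
$a$-element sublist at each vertex and take a $b$-fold coloring $\vph$ from
these sublists. A small set of colors with a short description is unlikely to
meet a random sublist in many colors. So if we can describe, briefly, sets that
contain most of $\vph$, then many of these sets are large. We build such sets
with few conflicts. A fixed point argument then turns a statement about many
vertices into one about all vertices.

In Section~\ref{halving-sec} we remove the conflicts that remain. We cut each
list into many classes of size at least $a$, and label the classes so that the
two ends of each surviving conflict have the same label. Each label can then be
colored separately, using $(a,b)$-choosability. The main tool is the Halving
Lemma, which we prove by minimizing a nonlinear eigenvalue.

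Several ingredients have precedents. The use of random lists goes back to
Alon~\cite{Alon}. Zhang~\cite{Zhang} combined random sublists with the Local
Lemma over connected sets, in his work on list packing. Our short descriptions
are a form of the container method~\cite{KW,ST}, and we build them with
multiplicative weights~\cite{LW}. The dimension count in the Halving Lemma is in
the spirit of Beck and Fiala~\cite{BF}.

\subsection{Preliminaries}

We write $\log$ for $\log_2$. Constants hidden by $O(\cdot)$ and
$\Omega(\cdot)$ are absolute. If $a<2b$, then an $(a,b)$-choosable graph has no
edges. So from now on $G$ is $(a,b)$-choosable with $a\ge2b$, and
\[
k=\lceil a/b\rceil,\qquad \Delta=(4k)^{8a},\qquad
\rho=(\log\Delta)/b .
\]
Note that $k\le\rho=O(k\log k)$.

Fix a list assignment $F$. A \emph{pair} is $(v,c)$ with $c\in F(v)$. An
\emph{arc} $(v,u)$ is an edge directed from its \emph{child} $v$ to its
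\emph{parent} $u$. A \emph{conflict} on this arc is a triple $(v,u,c)$ with
$c\in F(u)\cap F(v)$. The \emph{graph} of a set $\K$ of conflicts consists of
the edges that carry them, and the \emph{degree} of $\K$ is the maximum degree
of this graph. The \emph{out-degree} of $\K$ is the maximum, over pairs $(v,c)$,
of the number of $u$ with $(v,u,c)\in\K$.

We use the asymmetric Local Lemma~\cite{AS} and Kakutani's fixed point
theorem~\cite{Kakutani} in their standard forms. The proof of our first lemma
follows Zhang's proof of the case $b=1$ \cite[Lemma~3]{Zhang}.

\begin{lem}
\label{degree-lem}
$G$ has a spanning subgraph $H$ with maximum degree at most $\Delta$ such that
$G-E(H)$ is $(k-1)$-degenerate.
\end{lem}
\begin{proof}
Let $N=(4k)^{2a}$, and work in a subgraph of $G$ with $n\ge1$ vertices. For a
vertex set $S$, let $T(S)$ be the set of vertices outside $S$ with at least $k$
neighbors in $S$. We first show that $|T(S)|\le N|S|$. Give the vertices of $S$
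disjoint lists of size $a$. For each $v\in T(S)$, take $k$ of its neighbors in
$S$, choose a random $b$-subset of the list of each, and give $v$ any $a$ colors
from the union. A fixed $b$-fold coloring of $S$ extends to $v$ with probability
at most $1-\binom ab^{-k}$, independently for distinct $v$. There are at most
$2^{a|S|}$ such colorings, and one of them always extends. Hence
$|T(S)|\le a\binom ab^k|S|\le a(ek)^{2a}|S|\le N|S|$.

Let $U$ be the set of vertices of degree more than $\Delta=N^4$. Put each vertex
in $S$ independently with probability $1/(8N^2)$. By Chebyshev's inequality,
each vertex of $U$ lies in $T(S)$ with probability at least $1/2$. So
$|U|\le n/(4N)$, and $|U\cup T(U)|<n$. Thus some vertex has degree at most
$\Delta$ and has fewer than $k$ neighbors of degree more than $\Delta$.

Starting from $G$, repeatedly delete such a vertex, and put into $H$ its edges
to vertices of current degree at most $\Delta$. A vertex gains edges of $H$ only
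after its degree has fallen to at most $\Delta$. The order of deletion shows
that $G-E(H)$ is $(k-1)$-degenerate.
\end{proof}

\section{Making Conflicts Sparse}
\label{sparse-sec}

In this section $H$ is a subgraph of $G$ with vertex set $V$ and maximum degree
at most $\Delta$, and $L$ is a $K$-assignment with $K\ge\log\Delta$. Let
$t=K/b$, so $t\ge\rho$. Distances are measured in $H$. A nonempty set of
vertices is \emph{linked} if it becomes connected when we join all of its
vertices that are at distance at most 8. The \emph{clusters} of a set are its
maximal linked subsets. Let $\gamma=2^{-203}/k$, and call a set of colors
\emph{small} if it has fewer than $\gamma K$ elements.

\begin{defn}
A \emph{certificate} consists of a linked set $A$, called its \emph{base}, a set
$T$ of vertices within distance 4 of $A$, a set $X(v)\subseteq L(v)$ for each
$v\in T$, and a \emph{length} $\ell\ge0$. Given sublists $M(v)\subseteq L(v)$, a
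vertex $v\in T$ is \emph{lucky} if $X(v)$ is small and $|X(v)\cap M(v)|\ge b/2$.
\end{defn}

\begin{lem}
\label{cert-lem}
Consider a countable family of certificates in which, for each base, the sum of
$2^{-\ell}$ is at most $1$. There are $a$-element sublists $M(v)\subseteq L(v)$
for which each certificate in the family has at most
$\rho|A|+(\ell+2|T|)/(100b)$ lucky vertices.
\end{lem}
\begin{proof}
Choose the sets $M(v)$ uniformly and independently. Let $j=\lceil b/2\rceil$. A
given vertex of a given certificate is lucky with probability at most
$\binom aj\gamma^j\le(2ek\gamma)^j\le2^{-100b}$. So the certificate has too many
lucky vertices with probability at most $2^{-|T|}z$, where
$z=2^{-\ell}\Delta^{-19|A|}$. This event depends only on the sublists on $T$.

At most $\Delta^{18n}$ linked sets of size $n$ come within distance 4 of a given
vertex $v$; to see this, traverse a spanning tree. So the numbers $z$, over all
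certificates with $v\in T$, sum to at most $1/2$. Hence the product of $1-z$
over all certificates that meet a given set $T$ is at least $2^{-|T|}$. The
Local Lemma now applies to each finite subfamily. This suffices, since there are
finitely many choices of $M$.
\end{proof}

The hypothesis holds if the certificates with each base are described by a
prefix-free code, and $\ell$ is the number of bits. In each application we fix
the family first, take $M$ from Lemma~\ref{cert-lem}, and then fix a $b$-fold
$M$-coloring $\vph$ of $H$. A pair $(v,c)$ is \emph{true} if $c\in\vph(v)$.

Certificates give information only on average. The next lemma converts it into
information about every vertex. A \emph{fractional sublist assignment} $x$ gives
each $v$ a vector $x_v\in[0,1]^{L(v)}$. We write $|x_v|$ for the sum of its
entries, and take inner products over common colors. Given a set $\A$ of arcs, a
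positive integer $\Lambda$, and $w\colon V\to[0,\infty)$, let
\[
E_w(x,y)=\sum_{(v,u)\in\A}\min\{w(v),w(u)/\Lambda\}\;x_u\cdot y_v .
\]
A \emph{level function} is a map $\lambda\colon V\to\{0,1,2,\ldots\}$. For each
one, let $w_\lambda(v)=2^{-\lambda(v)}$ and $W_j=\{v:\lambda(v)\le j\}$. Note
that $w_\lambda(v)$ is the sum of $2^{-j-1}$ over all $j$ with $v\in W_j$.

\begin{lem}
\label{fixed-lem}
Let $0<\alpha\le1\le R$. Suppose that each level function $\lambda$ has a
fractional sublist assignment $x^\lambda$ such that
\begin{enumerate}
\item[(i)] $\sum_v w_\lambda(v)|x^\lambda_v|\ge\alpha K\,w_\lambda(V)$, and
\item[(ii)] $E_{w_\lambda}(x^\lambda,x^{\lambda'})\le RK\,w_\lambda(V)$ whenever
$|\lambda(v)-\lambda'(v)|\le1$ for all $v$.
\end{enumerate}
Then there are sublists $F(v)\subseteq L(v)$, of size at least $\alpha K/16$,
with the following property. Each conflict of $F$ on an arc of $\A$ can be
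charged to its child or its parent so that each vertex is charged at most $N$
times as a child and at most $\Lambda N$ times as a parent, where
$N=O(RK/\alpha^3)$.
\end{lem}
\begin{proof}
Let $w$ be a positive probability vector on $V$. Round each number $-\log w(v)$
up or down, independently and preserving its mean, to get a random level
function $\lambda$. Let $x(w)$ be the expectation of $x^\lambda$; it is
continuous in $w$. Since $w_\lambda/2\le w\le2w_\lambda$, we have
$\sum_vw(v)|x(w)_v|\ge\alpha K/4$. Using two independent roundings, we also have
$E_w(x(w),x(w))\le4RK$. Let
\[
g(w,x)=\sum_vw(v)|x_v|-\frac{\alpha}{32R}E_w(x,x).
\]
Now $g(w,x(w))\ge\alpha K/8$, and $g$ is continuous and is convex in $w$.

Consider the simplex of probability vectors with all entries at least
$\theta>0$. By Kakutani's theorem, some $w$ in this simplex minimizes
$g(\,\cdot\,,x(w))$ over the simplex. Letting $\theta\to0$ and taking a limit
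point, we get $x$ such that $g(w,x)\ge\alpha K/8$ for every probability vector
$w$. Point masses show that $|x_v|\ge\alpha K/8$ for each $v$. Further,
$E_w(x,x)\le(32RK/\alpha)\,w(V)$ for all $w\ge0$.

Let $F(v)=\{c:x_v(c)\ge\alpha/16\}$, so $|F(v)|\ge\alpha K/16$. Let
$N=\lceil2^{13}RK/\alpha^3\rceil$. For vertex sets $U$ and $U'$, take
$w=1_U+\Lambda1_{U'}$. We see that at most $N|U|+\Lambda N|U'|$ conflicts have
their child in $U$ and their parent in $U'$. Hall's theorem gives the charging.
\end{proof}

We construct $x^\lambda$ with multiplicative weights. A \emph{test} is $(z,S)$,
where $z\in V$ and $S\subseteq L(z)$. A pair $(v,c)$ \emph{meets} this test if
$(z,v)\in\A$ and $c\in S$. Each test has a weight, which starts at $\eps$. A
pair is \emph{cheap} if the tests that it meets have total weight at most 1. To
\emph{accept} a pair, we multiply the weights of these tests by $1+\eta$. To
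\emph{pin} a pair, we halve them. We will always have $\eta\le1$ and
$\log(2/\eps)\le4K$, and no weight will ever exceed 2. Since
$\log(1+\eta)\ge\eta$, at every moment each test satisfies
\begin{equation}
\label{regret}
\#\{\text{accepted pairs meeting it}\}\le
\eta^{-1}\bigl(\#\{\text{pins meeting it}\}+4K\bigr).
\end{equation}

\begin{lem}
\label{pass1-lem}
There are sublists $F(v)\subseteq L(v)$, of size $\Omega(K/(k\rho))$, such that
the edges $uv$ of $H$ with $F(u)\cap F(v)\ne\emptyset$ can be oriented so that
each vertex has at most $K^{O(1)}$ parents.
\end{lem}
\begin{proof}
Let $\A$ contain both directions of each edge. Let $\Lambda=1$,
$\eta=1/(8K^2)$, and $\eps=1/(4K\Delta2^K)$. Given $\lambda$, visit the vertices
in order of increasing level. If the set of cheap colors at $v$ is small, then
skip $v$. Otherwise \emph{serve} $v$: accept all of its cheap pairs at once, and
then, while some true pair of $H$ is not cheap, pin it. (A pair may be pinned
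more than once.) Call this the \emph{step} at $v$. All pins in this step are
within distance 2 of $v$. No weight exceeds $(1+\eta)^K\le2$. Let $x^\lambda$ be
the indicator of the accepted pairs.

Stop after visiting $W_j$, and let $A$ be a cluster of the served vertices. We
bound the number of pins in the steps of $A$. Consider the tests at neighbors of
$A$. Each vertex of $A$ accounts for at most $1/(4K)$ of their initial weight,
and its accepted pairs add at most $2\eta K=1/(4K)$. Any other test met by one
of these pins has weight at most $\eps$, so such tests contribute at most $1/4$
in total. Hence each pin removes weight at least $3/8$ from the tests at
neighbors of $A$. Thus there are at most $2|A|/K$ pins.

Record the pins of each step of $A$, and the relative order of each two steps at
distance at most 8. An acyclic orientation is determined by its out-degrees, so
this record takes $O(|A|\log\Delta)$ bits. The step at $v$ involves only tests
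within distance 3 of $v$. Also, the cheap set at a vertex changes only during
steps within distance 4 of it. So the record determines the successive cheap
sets at each vertex within distance 4 of $A$. Let $T$ consist of those vertices
whose cheap set is small at the end of some step of $A$, and let $X(v)$ be the
first such set. Our certificates are those that arise in this way from all
possible records. The family does not depend on $M$.

In the actual run $\vph(v)\subseteq X(v)$, so every vertex of $T$ is lucky. By
Lemma~\ref{cert-lem}, we get $|T|=O(\rho|A|)$. Each skipped vertex of $W_j$ lies
in the set $T$ of some cluster. So $\Omega(|W_j|/\rho)$ vertices of $W_j$ are
served. Multiplying by $2^{-j-1}$ and summing over $j$ gives (i) of
Lemma~\ref{fixed-lem}, with $\alpha=\Omega(1/(k\rho))$.

Now we check (ii). No true pair meets the test $(u,\vph(u))$. So
by~\eqref{regret}, in every run at most $32K^3$ accepted pairs meet it. Let
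$S_v$ be the set of colors accepted at $v$ in the run for $\lambda'$. It follows
that each true pair meets at most $32K^3$ of the tests $(v,S_v)$. The run for
$\lambda$ makes at most $2|W_j|/K$ pins while visiting $W_j$.
Summing~\eqref{regret} over the tests $(v,S_v)$ with $v\in W_j$ gives
\[
\sum_{(v,u)\in\A,\ u,v\in W_j}x^\lambda_u\cdot x^{\lambda'}_v
\le8K^2(64K^2+4K)|W_j| .
\]
So (ii) holds with $R=O(K^3)$. Apply Lemma~\ref{fixed-lem}, and direct each edge
that carries a conflict away from a vertex charged for one of its conflicts.
\end{proof}

The bound $K^{O(1)}$ grows with $b$. Using it in the Halving Lemma would cost us
a factor $\log b$. To avoid this loss, we make a second pass with a larger value
of $\eta$.

\begin{lem}
\label{pass2-lem}
Suppose that $H$ is oriented so that each vertex has at most $Q$ parents, where
$Q$ is an integer with $1\le Q\le2^b$. There are sublists $F(v)\subseteq L(v)$,
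of size $\Omega(K/(k\rho))$, whose conflicts on these arcs split into a set
$\K_1$ of out-degree $t^{O(1)}$ and a set $\K_2$ of degree $(QK)^{O(1)}$.
\end{lem}
\begin{proof}
Let $\A$ be the orientation. Let $\Lambda=Q$, $\eta=1/(32t^2)$, and
$\eps=\eta K/(\Delta2^K)$. Given $\lambda$, visit the vertices in order of
increasing level, breaking ties by a fixed order.

Let $n(z)$ be the number of parents of $z$ that are anchors so far. The current
vertex $v$ becomes an \emph{anchor} if $\sum_z2^{bn(z)}\le2\Delta$, where the
sum is over the children $z$ of $v$. So always $n(z)\le\rho+2$. An anchor
\emph{keeps} all of its colors and changes no weights. If $v$ is not an anchor,
then take its pairs one at a time, in a fixed order. If the pair is cheap, then
accept it and keep its color. If it is true and not cheap, then pin it. No
weight exceeds $1+\eta$.

Independently of all this, make each vertex a \emph{probe} with probability
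$p=p_0/t^2$, for a small absolute constant $p_0>0$. Form $Y(v)$ from $L(v)$ by
deleting $\vph(u)$ for each parent $u$ of $v$ that is a probe with
$\lambda(u)\le\lambda(v)+1$. Let $Z(v)$ be the set of colors in $Y(v)$ that $v$
keeps. Let $x^\lambda_v$ be the expectation of the indicator of $Z(v)$.

We first check (ii) of Lemma~\ref{fixed-lem}. The arcs $(v,u)$ with
$\lambda(u)\ge\lambda(v)$ contribute at most $Kw_\lambda(V)$. Fix $v$, and let
$U$ be the set of its parents $u$ with $\lambda(u)<\lambda(v)$. Write $Z'(v)$
for the set $Z(v)$ in the run for $\lambda'$. Each $u\in U$ has
$\lambda'(u)\le\lambda'(v)+1$. So if $\vph$ uses a color on $i$ vertices of $U$,
then this color lies in $Z'(v)$ with probability at most $(1-p)^i$. Since
$i(1-p)^i\le1/p$, the expected number of true pairs on $U$ that meet $(v,Z'(v))$
is at most $K/p$. Apply~\eqref{regret} just after the vertices of level less
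than $\lambda(v)$ are visited, and count the anchors separately. We get
\[
\sum_{u\in U}x^\lambda_u\cdot x^{\lambda'}_v\le(\rho+2)K+\eta^{-1}(K/p+4K).
\]
So (ii) holds with $R=O(t^4)$.

Now we check (i). Fix $j$ and an outcome of the probes. Let $P$ be the set of
probes in $W_{j+1}$, and let $A_j$ be the set of anchors in $W_j$. Let $B_j$ be
the set of $v\in W_j$ such that $Z(v)$ is not small. We use two kinds of
certificates, with one extra bit to tell them apart. As before, the family
consists of all certificates described by possible records.

For the first kind, the base $A$ is a cluster of $P$, and we record $\vph$ on
$A$, using $K|A|$ bits. Form $X(v)$ from $L(v)$ by deleting the recorded colors
of the parents of $v$, and let $T$ be the set of $v$ with $X(v)$ small. All of
these vertices are lucky, so $|T|=O(t|A|)$. Hence $Y(v)$ is small for only
$O(t|P|)$ vertices $v\in W_j$. In particular,
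\begin{equation}
\label{anchors}
|A_j|\le|B_j|+O(t|P|).
\end{equation}

For the second kind, the base $A$ is a cluster of $A_j\cup P$. Let $T$ be the
set of non-anchors in $W_j$ that are within distance 2 of $A\cap A_j$. Each
non-anchor in $W_j$ shares a child with an anchor, so these sets $T$ partition
the non-anchors of $W_j$. Two non-anchors with a common child lie in the same
set $T$. We record four things.
\begin{enumerate}
\item The sets $A\cap A_j$ and $A\cap P$, and the coloring $\vph$ on $A\cap P$.
This takes $2|A|+K|A\cap P|$ bits.
\item The set $T$. Let $n'(z)$ count the parents of $z$ in $A\cap A_j$. The rule
for anchors gives $\sum_{z\in V}(2^{bn'(z)}-1)\le2^{b+1}\Delta|A|$. For each
$v\in T$, the same sum over just the children of $v$ exceeds $\Delta$. At most
$2^{b+1}Q|A|\le2^{3b}|A|$ vertices have this property, and the first item
determines them. Summing $2^{-3b|T|}$ over all sets $T$ of such vertices gives
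at most $e^{|A|}$. So $T$ can be given length $3b|T|+2|A|$.
\item The numbers $j-\lambda(v)$ for $v\in T$, in unary. This takes
$|T|+\sum_{v\in T}(j-\lambda(v))$ bits, and determines the order of $T$.
\item The pins on $T$. The tests met by pairs on $T$ have initial weight at most
$\eta K|T|$, and gain at most $\eta K|T|$. Each pin removes more than $1/2$. So
at most $4\eta K|T|=b|T|/(8t)$ of the $K|T|$ pairs are pinned. There are at most
$(8et^2)^{b|T|/(8t)}\le2^{b|T|}$ choices, so this takes $b|T|$ bits.
\end{enumerate}
The record determines the accepted pairs on $T$. For $v\in T$, let $X(v)$ be the
set of colors accepted at $v$ that are not recorded on a parent of $v$. Now
$X(v)\subseteq Z(v)$, and $X(v)$ contains each color of $\vph(v)$ that is not
pinned at $v$. So each $v\in T\setminus B_j$ either is lucky or has more than
$b/2$ pins. At most $|T|/4$ vertices have this many pins. Also
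\[
\ell+2|T|\le5|A|+K|A\cap P|+7b|T|+\sum_{v\in T}(j-\lambda(v)).
\]
Apply Lemma~\ref{cert-lem}, sum over the clusters, and use~\eqref{anchors}.
Since $1/4+7/100<1/3$, we get
\[
\tfrac23|W_j|\le O\bigl(\rho|B_j|+t^2|P|\bigr)
+\tfrac1{100}\sum_{v\in W_j}(j-\lambda(v)).
\]
Multiply by $2^{-j-1}$, sum over $j$, and take expectations. The terms with $P$
contribute $O(p_0)w_\lambda(V)$, and the last terms contribute
$w_\lambda(V)/100$. So if $p_0$ is small enough, then the vertices with $Z(v)$
not small have expected weight $\Omega(w_\lambda(V)/\rho)$. This proves (i),
with $\alpha=\Omega(1/(k\rho))$.

Apply Lemma~\ref{fixed-lem}. Since $1/\alpha=O(t^2)$, we have $N=O(t^{10}K)$.
From each list, delete the colors for which the vertex is charged more than
$32N/(\alpha K)$ times as a child. At least $\alpha K/32$ colors remain. Let
$\K_1$ consist of the remaining conflicts that are charged to children, and let
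$\K_2$ consist of the rest. The degree of $\K_2$ is at most $QN+Q$.
\end{proof}

\section{Removing Sparse Conflicts}
\label{halving-sec}

Our next lemma does not use choosability. It would be easy if we could give each
color a single random sign, the same at every vertex. This fails because the
number of lists is unbounded, so the signs must vary from place to place.

\begin{Halving}
There is an absolute constant $\eps_0\in(0,1/4]$ such that the following holds
when $0<\eps\le\eps_0$. Let $F$ be an $s$-assignment, and let $\K$ be a set of
its conflicts with out-degree at most $D$ and degree at most $\Delta_0$, where
$D,\Delta_0\ge1$. Suppose that each list is partitioned into at most $\eps^9s$
classes, and that $s\ge\eps^{-54}\log(D+1)\log(\Delta_0+1)$. Then we can give
signs $+$ and $-$ to some of the pairs so that
\begin{enumerate}
\item[(i)] each vertex has at most $\eps s$ unsigned pairs,
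\item[(ii)] each sign appears on at most half of each class, and
\item[(iii)] if $(v,u,c)\in\K$, then $(v,c)$ and $(u,c)$ do not get opposite
signs.
\end{enumerate}
\end{Halving}
\begin{proof}
We may assume that $D\le\Delta_0$ and that the graph $(V,E)$ of $\K$ is
connected; it may be a single vertex. Let $N(v,c)$ consist of $v$ and all $u$
with $(v,u,c)\in\K$. Let
\[
\delta=\eps^3,\qquad \kappa=\delta^2,\qquad q=\frac{\ln(D+1)}{\kappa},\qquad
\beta=\frac{2\ln(\Delta_0+1)}{\kappa},\qquad p=\frac q{2\beta},\qquad
\tau=\frac{\kappa^5}q .
\]
So $p\le1/4$ and $s\ge q\beta\kappa^{-7}$.

We look for a real function $h$ on the pairs that changes little across
conflicts and is roughly normally distributed on each class. Let $g$ and $g'$ be
independent standard normal variables. For a class $B$ at $v$, choose $c\in B$
uniformly, and let
\[
G_B(x)=\Pr\bigl(h(v,c)+\delta g\le x\bigr)-\Pr\bigl(g'+\delta g\le x\bigr).
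\]
Define
\[
P_v=\frac1s\sum_B|B|\int G_B(x)^2\,dx+\frac\kappa s\sum_{c}h(v,c)^2,\qquad
W_v=\frac1s\sum_{c}\max_{u\in N(v,c)}|h(u,c)-h(v,c)| .
\]
Sums on $B$ and $c$ run over the classes and colors at $v$. Our goal is to make
$P_v+W_v=O(\kappa)$ for every $v$. Write $\partial_c$ for the derivative with
respect to $h(v,c)$, and let $\Lop=\sum_c(\partial_c^2-h(v,c)\partial_c)$.

\begin{clm}
\label{clm1}
We have $|\partial_cP_v-2\kappa h(v,c)/s|\le2/s$. The Hessian of $P_v$ has
operator norm $O(1/(\delta s))$. Finally, $\Lop P_v\le3\kappa-P_v$.
\end{clm}

Let $\phi$ be the density of $\delta g$. The first two statements follow by
differentiating under the integral, since $|G_B|\le1$, $\|\phi\|_1=1$, and
$\|\phi\|_2^2+\|\phi'\|_1=O(1/\delta)$. For the third, let
\[
\chi(\omega)=\frac1{|B|}\sum_{c\in B}e^{i\omega h(v,c)}-e^{-\omega^2/2},\qquad
m(\omega)=\frac{e^{-\delta^2\omega^2}}{2\pi\omega^2}.
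\]
By Plancherel's theorem, $\int G_B^2=\int|\chi|^2m$. Direct calculation gives
$\Lop\chi=-\omega^2\chi-\omega\chi'$. So
$\Lop|\chi|^2=-2\omega^2|\chi|^2-\omega(|\chi|^2)'+2\omega^2/|B|$. Integrate by
parts; there are no boundary terms, as $\chi(0)=0$. Since $(\omega m)'\le-m$, we
get $\Lop\int G_B^2\le-\int G_B^2+1/(\delta|B|)$. Also
$\Lop\,h(v,c)^2=2-2h(v,c)^2$. There are at most $\delta^3s$ classes, so summing
proves Claim~\ref{clm1}. \sqed
\bigskip

Now we define the quantity to be minimized. For $y\colon V\to\mathbb R$, write
$\psi=e^y$. We have one \emph{term} $\Phi_e$ for each $e\in V\cup E$. For an
edge $uv$, let $\Phi_{uv}=(y(u)+y(v))/2$. For a vertex $v$, let
\begin{equation}
\label{Phi}
\Phi_v=\beta P_v+\frac{y(v)}2+\frac\beta{qs}\sum_{c}\ln\sum_{u\in N(v,c)}
\cosh\bigl(q(h(u,c)-h(v,c))\bigr)\,e^{py(u)} .
\end{equation}
As a function of $\psi$, each $e^{\Phi_e}$ is a weighted geometric mean of
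concave functions. So it is concave. It is also nondecreasing and homogeneous of
degree 1, and it extends continuously to all $\psi\ge0$. Let $Z(h)$ be the
maximum of $\sum_ee^{\Phi_e}$ over all probability vectors $\psi$. Taking $\psi$
uniform on $v$ and its neighbors gives
\begin{equation}
\label{lower}
Z(h)\ge\exp\bigl(\beta(P_v+W_v-\kappa)\bigr)/(\Delta_0+1).
\end{equation}
So the continuous function $Z$ tends to infinity with $h$. Fix $h$ that
minimizes it, and write $Z=Z(h)$. Comparing with the zero function gives
$\ln Z=O(\beta)$.

Fix a maximizing $\psi=e^y$. It is positive everywhere, since the graph is
connected and $\sqrt{\psi(u)\psi(v)}$ has infinite slope at $\psi(u)=0$ when
$\psi(v)>0$. Let $\nu_e=e^{\Phi_e}$. Let $\theta_e$ be the gradient of $\Phi_e$
with respect to $y$, which is a probability vector on $V$. By the choice of
$\psi$,
\[
\mu(u):=\sum_e\nu_e\theta_e(u)=Z\psi(u)\qquad\text{for each }u .
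\]
The term of an edge $uv$ gives $2Z\psi(u)\ge\sqrt{\psi(u)\psi(v)}$. Hence $y$
changes by $O(\beta)$ across each edge.

For a function $z$ on $V$, let $\bar z_e$ and $\Var_e(z)$ be its mean and
variance under $\theta_e$. Let $\|z\|^2=\sum_u\mu(u)z(u)^2$ and
$\En(z)=\sum_e\nu_e\Var_e(z)$. So $\|z\|^2=\sum_e\nu_e\bar z_e^2+\En(z)$, and
$\En$ vanishes only on constants. Diagonalize $\En$ with respect to
$\|\cdot\|$. Let $f_1,\ldots,f_n$ be the orthonormal eigenfunctions with
eigenvalue at most $\tau$, and let $\mathcal F$ be their span. This span
contains the constants.

We write $\av{\cdot}$ for the following average. Choose $c\in F(v)$ uniformly,
and then choose $u\in N(v,c)$ with probability proportional to its summand
in~\eqref{Phi}. Inside such an average, $d\xi$ means $\xi(u,c)-\xi(v,c)$ and
$dz$ means $z(u)-z(v)$. The distribution $\theta_v$ picks $v$ with probability
$1/2$, and otherwise picks $u$ as above. Thus $\nu_v\le2\mu(v)$ and
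$\av{(dz)^2}\le4\Var_v(z)$. For a function $\xi$ on the pairs, let
\[
a_v(\xi)=\beta\,\nabla P_v\cdot\xi+\beta\av{\tanh(q\,dh)\,d\xi},\qquad
b_v(\xi)=\beta P_v''[\xi]+2\beta q\av{(d\xi)^2},
\]
where $P_v''$ is the Hessian form. So $a_v(\xi)$ is the derivative of $\Phi_v$
in the direction $\xi$. For each edge $e$, let $a_e=0$. Call $\xi$
\emph{admissible} if $\sum_v\nu_va_v(\xi)\bar z_v=0$ for all $z\in\mathcal F$.
This is a system of $n$ linear conditions.

\begin{clm}
\label{clm2}
Every $\zeta$ satisfies $\sum_v\nu_va_v(\zeta)=0$. Every admissible $\xi$
satisfies
\[
\Gamma(\xi):=\sum_v\nu_v\bigl(5a_v(\xi)^2/\tau+b_v(\xi)\bigr)\ge0 .
\]
\end{clm}

Write each $\cosh$ in~\eqref{Phi} as an average of two exponentials. The second
derivative of the logarithm of a sum of exponentials is a variance. So the
second derivative of $\Phi_v$ in the direction $(\xi,z)$ is at most
\[
\beta P_v''[\xi]+\frac{2\beta}q\av{q^2(d\xi)^2+p^2(z(u)-\bar z_v)^2}
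\le b_v(\xi)+2p\Var_v(z)\le b_v(\xi)+\tfrac12\Var_v(z).
\]
Let $\xi$ be admissible, let $\zeta$ be arbitrary, and let $z$ be orthogonal to
the constants. Let $\Psi$ be the value of $\sum_ee^{\Phi_e}-Z\sum_u\psi(u)$ at
$(h+r\xi+r^2\zeta/2,\;y+z)$. Writing $a_v=a_v(\xi)$, Taylor's theorem gives
\[
2\Psi\le2r\sum_v\nu_va_v(1+\bar z_v)
+r^2\sum_v\nu_v\bigl(a_v^2+b_v(\xi)+a_v(\zeta)\bigr)
-\tfrac12\En(z)+o(r^2+\|z\|^2).
\]
Since $\xi$ is admissible, in the first sum we can replace $1+z$ by the
component $z'$ of $z$ orthogonal to $\mathcal F$. Now $\|z'\|^2\le\En(z)/\tau$.
By the Cauchy--Schwarz inequality, the first term is at most
$\frac14\En(z)+(4r^2/\tau)\sum_v\nu_va_v^2$. Hence
\[
2\Psi\le r^2\Bigl(\Gamma(\xi)+\sum_v\nu_va_v(\zeta)\Bigr)
-\tfrac14\En(z)+o(r^2+\|z\|^2).
\]
Setting $r=0$ shows that $\psi$ is an isolated maximizer. By concavity it is the
only one. So, by compactness, the maximizers for $h+r\xi+r^2\zeta/2$ tend to
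$\psi$ as $r\to0$. After rescaling, they have the form $e^{y+z}$ with $z$ as
above and $z\to0$. At these points $\Psi\ge0$, because $h$ minimizes $Z$. Thus
$\Gamma(\xi)+\sum_v\nu_va_v(\zeta)\ge0$. Taking $\xi=0$ with both signs of
$\zeta$, and then taking $\zeta=0$, proves Claim~\ref{clm2}. \sqed
\bigskip

Let $f=(f_1,\ldots,f_n)$ and $\sigma(v)=|f(v)|^2$. So
$\sum_v\mu(v)\sigma(v)=n$ and $\sum_v\nu_v\sigma(v)\le2n$. Let
$\widetilde W_v=\av{dh\,\tanh(q\,dh)}$, which is nonnegative.

\begin{clm}
\label{clm3}
We have $\sum_v\nu_v\sigma(v)(P_v+\widetilde W_v)\le7\kappa n$.
\end{clm}

We first bound $h$. Take a pair $(v,c)$ at which $|h|$ is largest; say
$h(v,c)\ge0$. Let $\zeta$ be the indicator of this pair. Every quantity
$\tanh(q\,dh)\,d\zeta$ is nonnegative, so Claim~\ref{clm2} gives
$\partial_cP_v\le0$. By Claim~\ref{clm1}, it follows that $|h|\le1/\kappa$
everywhere. So all first derivatives of each $P_v$ are $O(1/s)$.

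Consider the space with one copy of $\mathcal F$ for each color. Each of its
elements defines a function $\xi$ on the pairs. It has an orthonormal basis
$\{\xi_{jc}\}$, where $\xi_{jc}$ is $f_j$ on color $c$ and is zero on other
colors. The admissible elements form a subspace of codimension at most $n$, and
$\Gamma$ is nonnegative on this subspace. By Claim~\ref{clm1}, on the whole
space $\Gamma$ is bounded below by $-O(\beta/(\delta s))$ times the squared
norm. So the trace of $\Gamma$ is at least $-O(\beta n/(\delta s))$.

To bound the trace from above, note that
$\sum_v\nu_v\av{(df_j)^2}\le4\tau$ for each $j$. Also
\[
\sum_ca_v(\xi_{jc})^2=O(\beta^2/s)\bigl(f_j(v)^2+\av{(df_j)^2}\bigr).
\]
Summing over $j$ and $v$, the trace is at most
\[
\beta\sum_v\nu_v\sigma(v)\sum_c\partial_c^2P_v
+\beta n\,O\Bigl(\frac\beta{s\tau}+q\tau\Bigr).
\]
Next apply the first part of Claim~\ref{clm2} to $\zeta(u,c)=-\sigma(u)h(u,c)$.
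We have $d\zeta=-\sigma(v)\,dh-h(u,c)\,d\sigma$. By the Cauchy--Schwarz
inequality, $\sum_v\nu_v\av{|d\sigma|}=O(n\sqrt\tau)$. Hence
\[
\sum_v\nu_v\sigma(v)\Bigl(\sum_ch(v,c)\,\partial_cP_v+\widetilde W_v\Bigr)
=O(n\sqrt\tau/\kappa).
\]
Combining these estimates gives
\[
\sum_v\nu_v\sigma(v)\bigl(\widetilde W_v-\Lop P_v\bigr)\le
n\,O\Bigl(\frac1{\delta s}+\frac\beta{s\tau}+q\tau+\frac{\sqrt\tau}\kappa\Bigr)
=O(\kappa^{3/2}n).
\]
The right side is at most $\kappa n$ when $\eps_0$ is small. Since
$\Lop P_v\le3\kappa-P_v$, this proves Claim~\ref{clm3}. \sqed

\begin{clm}
\label{clm4}
Every vertex $v$ has $P_v+W_v=O(\kappa)$.
\end{clm}

Call $e\in V\cup E$ \emph{heavy} if it is a vertex with
$P_e+\widetilde W_e\ge70\kappa$, and \emph{light} otherwise. The logarithm of a
sum of positive numbers is the weighted mean of their logarithms, plus the
entropy of the weights, when the weights are proportional to the numbers.
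In~\eqref{Phi} each such entropy is at most $\ln(D+1)=q\kappa$. Also
$\ln\cosh x\le x\tanh x$. Hence
$\Phi_v\le\beta(P_v+\widetilde W_v+\kappa)+\bar y_v$. So each light $e$ has
$\Phi_e\le71\beta\kappa+\bar y_e$.

For each $e$, we choose $u_e$ in the support of $\theta_e$ such that
$|f(u_e)-\bar f_e|^2=O(1/\kappa)\sum_j\Var_e(f_j)$. If $e$ is heavy, then we can
take $u_e=e$, since $\theta_e(e)\ge1/2$. Suppose that $e$ is light. On the
support of $\theta_e$, the values of $y$ lie in an interval of length
$O(\beta)$. So the vertices with $y\ge\bar y_e-\beta\kappa$ have probability
$\Omega(\kappa)$ under $\theta_e$, and we can choose $u_e$ among them. This
gives $\nu_e\le e^{72\beta\kappa}\psi(u_e)$. Now
\[
n=\sum_e\nu_e|\bar f_e|^2+\sum_j\En(f_j)
\le2\sum_e\nu_e\sigma(u_e)+O(\tau n/\kappa).
\]
By Claim~\ref{clm3}, the heavy terms contribute at most $n/10$ to the last sum.
Each vertex is $u_e$ for at most $2\Delta_0+1\le e^{\beta\kappa}$ terms, and
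$\sum_u\psi(u)\sigma(u)=n/Z$. So the light terms contribute at most
$e^{73\beta\kappa}n/Z$. Thus $\ln Z=O(\beta\kappa)$, and Claim~\ref{clm4}
follows from~\eqref{lower}. \sqed
\bigskip

Finally, we choose the signs. Give $(v,c)$ the sign of $h(v,c)$ if
$|h(v,c)|>\delta$ and $|h(u,c)-h(v,c)|\le\delta$ for all $u\in N(v,c)$. This
ensures (iii). Since $W_v=O(\delta^2)$, only $O(\delta s)$ pairs at $v$ fail the
second condition.

Let $g_B=\sup|G_B|$. Since $G_B$ is the difference of a nondecreasing function
and a 1-Lipschitz function, $\int G_B^2\ge g_B^3/3$. By convexity,
$\sum_B|B|g_B=O(\delta^{2/3}s)$. The proportion of $B$ with $h>\delta$ is at
least
\[
\Pr\bigl(h(v,c)+\delta g>2\sqrt\delta\bigr)-\Pr\bigl(\delta g>\sqrt\delta\bigr)
\ge\tfrac12-g_B-O(\sqrt\delta),
\]
and the same bound holds for $h<-\delta$. Erase signs until each appears at most
$\lfloor|B|/2\rfloor$ times in each class $B$. Now (ii) holds. Each vertex has
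$O(\sqrt\delta\,s)=O(\eps^{3/2}s)$ unsigned pairs, so (i) holds when $\eps_0$ is
small.
\end{proof}

Yu and Yu~\cite{YY} constructed bipartite graphs whose choice number is not
$O(\log\Delta_0)$, where $\Delta_0$ is the maximum degree. Their examples show
that we cannot omit the factor $\log(D+1)$ from the Halving Lemma.

\begin{cor}
\label{split-cor}
There is an absolute constant $C_1$ such that the following holds. Let $F$ be an
$s$-assignment for $G$, and let $\K$ be a set of its conflicts with out-degree
at most $D$ and degree at most $\Delta_0$, where $D,\Delta_0\ge1$. If
$s\ge C_1a$ and
\[
s\ge C_1\log^{108}(s/a)\,\log(D+1)\log(\Delta_0+1),
\]
then there are sublists of size $\Omega(s/k)$ that have no conflict in $\K$.
\end{cor}
\begin{proof}
Let $C_2$ be a large constant, and take $C_1$ much larger. Let $J$ be the
largest integer with $C_2a2^J\le s$. We apply the Halving Lemma $J$ times, using
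$\eps_j=\eps_0/(J-j+1)^2$ in round $j$. A pair is \emph{discarded} once it is
left unsigned. The \emph{label} of any other pair is its sequence of signs so
far. In each round, the classes at a vertex are the sets of colors with a common
label, along with one class for the discarded colors. So in round $j$ there are
at most $2^j$ classes. Since $2^{-i}(i+1)^{18}$ is bounded for $i\ge0$, we have
$2^j\le\eps_j^9s$. The other hypothesis of the lemma follows from our bound on
$s$.

Since $\sum_j\eps_j<1/2$, each vertex discards fewer than $s/2$ colors. At the
end, each label appears at most $s/2^J$ times in each list. So each list has at
least $2^{J-2}$ labels that appear at least $s/2^{J+2}\ge a$ times. For each
label, take the vertices at which it appears at least $a$ times. Color the
subgraph of $G$ that they induce $b$-fold, using only colors with that label.
This is possible since $G$ is $(a,b)$-choosable.

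Over all labels, each vertex receives at least $2^{J-2}b=\Omega(s/k)$ colors. If
neither pair of a conflict in $\K$ is discarded, then the two pairs have the
same label. So we do not choose both.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Main Theorem]
Let $L$ be an $a'$-assignment for $G$, and let $t'=a'/b$. Since $k\le3a/(2b)$
and $b'\ge b$, by choosing $C$ large we can assume that $a'\ge C_3k^8b'$ and
$t'\ge C_3k^8$, for any absolute constant $C_3$ that we need. Take $H$ from
Lemma~\ref{degree-lem}. We will find sublists that are disjoint across every
edge of $H$. After each step below, we trim the lists to a common size. All of
the sizes $s$ that arise will satisfy
\begin{equation}
\label{size}
s=\Omega\Bigl(\frac{a'}{k^4\rho^2}\Bigr)
=\Omega\Bigl(\frac{bt'}{k^6\log^2k}\Bigr).
\end{equation}
When $C_3$ is large, this gives $s\ge C_1a$, $s\ge\log\Delta$, and $s\ge kb'$.

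First apply Lemma~\ref{pass1-lem} to $H$, which divides the list size by
$O(k\rho)$. Let $H_1$ consist of the edges of $H$ whose ends still share a
color. We get an orientation of $H_1$ in which each vertex has at most $Q$
parents, where $Q\ge2$ and $\log Q=O(\log b+\log t')$.

\textbf{Case 1: $Q>2^b$.} Now $b=O(\log b+\log t')$, so $b=O(\log t')$ and
$\log Q=O(\log t')$. Let $\K_1$ be the set of all conflicts on the arcs of
$H_1$, and let $\K_2=\emptyset$.

\textbf{Case 2: $Q\le2^b$.} Apply Lemma~\ref{pass2-lem} to $H_1$, which again
divides the list size by $O(k\rho)$. It splits the conflicts into sets $\K_1$
and $\K_2$.

In both cases the lists have size $s=\Omega(bt'/(k^4\log^2k))$. The set $\K_1$
has out-degree $(t')^{O(1)}$ and degree at most $\Delta$. To apply
Corollary~\ref{split-cor} to $\K_1$, we need $s$ to exceed a constant times
$\rho b\log^{109}t'$. This holds when $C_3$ is large, because $\rho=O(k\log k)$
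and $t'\ge C_3k^8$. So we remove all conflicts of $\K_1$, dividing the list size
by $O(k)$.

The set $\K_2$ has degree, and hence out-degree, at most $(bt')^{O(1)}$. Since
$\log^2(bt')=O(b\log^2t')$, to apply Corollary~\ref{split-cor} to $\K_2$ we need
the list size to exceed a constant times $b\log^{110}t'$. This also holds when
$C_3$ is large. So we remove all conflicts of $\K_2$, again dividing the list
size by $O(k)$.

Now the lists satisfy~\eqref{size}, so each has at least $kb'$ colors. They are
disjoint across every edge of $H$. Since $G-E(H)$ is $(k-1)$-degenerate, we can
greedily choose $b'$ colors from each list, with adjacent vertices of $G-E(H)$
getting disjoint sets. This is a $b'$-fold $L$-coloring of $G$.
\end{proof}

\section{Sharpness and Unions}
\label{last-sec}

At a fixed ratio, the Main Theorem gives the right order of magnitude for every
target multiplicity $b'$, whether it is larger or smaller than $b$.

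\begin{prop}
Fix a real number $r>2$. Let $a'$ be the least integer such that every
$(\lfloor rb\rfloor,b)$-choosable graph is $(a',b')$-choosable. Then
$a'=\Theta_r(b+b')$.
\end{prop}
\begin{proof}
For the upper bound, apply the Main Theorem with target multiplicity
$\max\{b,b'\}$, and discard any extra colors. For the lower bound, a single edge
shows that $a'\ge2b'$. So it suffices to show that $a'=\Omega_r(b)$ when $b$ is
large. Given lists of size $\lfloor rb\rfloor$ on $K_{n,n}$, assign each color
to a random side. By Hoeffding's inequality, a vertex gets fewer than $b$ colors
with probability $e^{-\Omega_r(b)}$. So $K_{n,n}$ is
$(\lfloor rb\rfloor,b)$-choosable for some $n=e^{\Omega_r(b)}$. However,
$K_{n,n}$ is not $(j,1)$-choosable when $n\ge\binom{2j-1}{j}$; see~\cite{ERT}.
Hence $a'=\Omega_r(b)$.
\end{proof}

One reason to want Conjecture~\ref{ERT-conj} is that it would let us color the
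union of two graphs, by coloring one and then the other. The Main Theorem allows
this with only a polynomial loss, for every multiplicity.

\begin{cor}
If $G_1$ is $(a_1,b)$-choosable and $G_2$ is $(a_2,b)$-choosable, then
$G_1\cup G_2$ is $(a',b)$-choosable whenever $a'\ge C(a_1/b)^8a_2$.
\end{cor}
\begin{proof}
We may assume that the two graphs have the same vertex set. Since $a_2\ge b$,
the Main Theorem gives an $a_2$-fold coloring of $G_1$ from any $a'$-assignment.
Use the chosen sets as the lists for a $b$-fold coloring of $G_2$.
\end{proof}

It remains open whether there is an absolute constant $C$ such that every
$(a,b)$-choosable graph is $(Cam,bm)$-choosable for all $m$.

\begin{thebibliography}{99}
\small

\bibitem{Alon} N.~Alon. Degrees and choice numbers. \emph{Random Structures
Algorithms}, 16:364--368, 2000.

\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley,
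fourth edition, 2016.

\bibitem{ATV} N.~Alon, Zs.~Tuza, and M.~Voigt. Choosability and fractional
chromatic numbers. \emph{Discrete Math.}, 165/166:31--38, 1997.

\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete
Appl. Math.}, 3:1--8, 1981.

\bibitem{Cranston} D.~W. Cranston. A characterization of $(4,2)$-choosable
graphs. arXiv:1708.05488.

\bibitem{DHS} Z.~Dvo\v{r}\'ak, X.~Hu, and J.-S. Sereni. A 4-choosable graph that
is not $(8:2)$-choosable. \emph{Adv. Comb.}, Paper No.~5, 2019.

\bibitem{ERT} P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor. Choosability in graphs.
\emph{Congr. Numer.}, 26:125--157, 1980.

\bibitem{GX} Y.~Gu and R.~Xu. The strong fractional choice number can exceed the
choice number by an arbitrarily large amount. arXiv:2611.03236.

\bibitem{GT} S.~Gutner and M.~Tarsi. Some results on $(a:b)$-choosability.
\emph{Discrete Math.}, 309:2260--2270, 2009.

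\bibitem{HL} X.~Hu and J.~Li. Counterexamples to relaxed multiplication in list
coloring. arXiv:2611.03151.

\bibitem{Kakutani} S.~Kakutani. A generalization of Brouwer's fixed point
theorem. \emph{Duke Math. J.}, 8:457--459, 1941.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without
4-cycles. \emph{Discrete Math.}, 41:167--172, 1982.

\bibitem{LW} N.~Littlestone and M.~K. Warmuth. The weighted majority algorithm.
\emph{Inform. and Comput.}, 108:212--261, 1994.

\bibitem{MPZ} J.~Meng, G.~J. Puleo, and X.~Zhu. On $(4,2)$-choosable graphs.
arXiv:1404.6821.

\bibitem{ST} D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Invent.
Math.}, 201:925--992, 2015.

\bibitem{TV} Zs.~Tuza and M.~Voigt. Every 2-choosable graph is
$(2m,m)$-choosable. \emph{J. Graph Theory}, 22:245--252, 1996.

\bibitem{YY} J.~Yu and G.~Yu. A counterexample to the Alon--Krivelevich
conjecture and a new lower bound for choosability of bipartite graphs.
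arXiv:2610.42094.

\bibitem{Zhang} X.~Zhang. The list packing number is polynomially bounded by the
choice number. arXiv:2612.45165.

\end{thebibliography}

\end{document}
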